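\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cKP}{{\sf cKP}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\large\bf #1}\par\nobreak\medskip\noindent\ignorespaces}

\begin{document}

\noindent Claude. Autonomous unpublished manuscript
\begin{center}
{\Large\bf Constrained KP Hierarchies and Matrix Chains:\\[2pt]
All Couplings as Isospectral Times}
\end{center}

\begin{abstract}
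We show that the couplings of {\em all} potentials of a multi-matrix chain,
the inner ones included, are isospectral times of a {\em single} constrained
Kadomtsev-Petviashvili ($\cKP$) hierarchy. At every finite matrix size the
partition function equals a $\tau$-function of this hierarchy up to a factor
which we compute in closed form. Conversely, the string equation characterizes
the chains among the Darboux-B\"acklund orbits over these times, and its
initial solution is unique exactly at those times which come from a chain.
\end{abstract}

\head{1. Introduction. Matrix Chains and Reductions of KP}
Random matrix integrals are among the few models of statistical mechanics and
string theory whose dependence on the coupling constants obeys integrable
equations exactly, at finite matrix size (for reviews, see
refs.\cite{reviews}). These equations belong to the Kadomtsev-Petviashvili (KP)
hierarchy \cite{Sato} and its relatives. To solve a model in this sense one has
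to find the reduction of KP, the relation between couplings and times, and the
particular $\tau$-function.

The basic multi-matrix model is the chain of $q$ matrices of size $N$ with
polynomial potentials of degrees $p_1,\ldots,p_q$. Its partition function $Z_N$
is a Toda lattice $\tau$-function of the couplings of the two end matrices
\cite{AvM}. The inner couplings also generate compatible flows, when a separate
Lax operator is attached to each matrix \cite{BX}. For $q=2$, where there are no
inner matrices, $Z_N$ has been identified with an isomonodromic $\tau$-function
\cite{BM}. For general $q$ its formal $1/N$ expansion is known \cite{EPF}.

Aratyn, Nissimov and Pacheva \cite{ANP1} (see also ref.\cite{ANP2}) proposed a
description by one scalar Lax operator of order $m=(p_2-1)\cdots(p_q-1)$. They
obtained $Z_N$ as a Wronskian, that is, as a ratio of two $\tau$-functions on a
Darboux-B\"acklund (DB) orbit of the constrained hierarchy $\cKP_{m,1}$. Their
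times $T_1,\ldots,T_{p_q}$ and $T_m,T_{2m},\ldots,T_{p_1m}$ account for the two
end potentials, while the inner potentials are kept fixed.

The aim of this paper is to include all the couplings and to turn the
correspondence into an equivalence. Put $m_\al=(p_{\al+1}-1)\cdots(p_q-1)$. We
prove the following.

(i) The couplings, modulo shifts and rescalings of the integration variables,
are equivalent to the KP times $T_{rm_\al}$, $1\le r\le p_\al$, $1\le\al\le q$
(Proposition 1).

(ii) As a function of all these times, $Z_N$ multiplied by an explicit
elementary factor is a $\cKP_{m,1}$ $\tau$-function satisfying the string
equation. An external source with $K$ distinct eigenvalues gives $\cKP_{m,K}$
(Proposition 3, the main result). The proof also corrects the initial Lax
operator of ref.\cite{ANP1} for $q\ge3$.

(iii) Every DB orbit over these times which obeys the string equation comes from
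a chain integral (Proposition 4). At all other points, up to the trivial times
$T_{km}$, the string equation for the initial operator has either no solution or
infinitely many (Proposition 5).

Our main tool, the formal Fourier transformation of the Sato Grassmannian, comes
from $p$--$q$ duality \cite{pq}. It also underlies $x$--$y$ duality in
topological recursion, where it has recently been iterated to produce other
$\tau$-functions \cite{xy}. For $q=2$, $N=0$ our residue formulas reduce to those
of topological Landau-Ginzburg models \cite{LG}. Each proposition below is proved
by the derivation which precedes it.

\head{2. KP Hierarchy: Sato Grassmannian, String Equation and DB Orbits}
We collect the standard facts that will be used \cite{Sato}. Let $m\ge2$,
$x\equiv T_1$, $D=\pa_x$, $\pa_s=\pa/\pa T_s$, $\la=z^m$ and
$\xi=\sum_{s\ge1}T_sz^s$. The KP flows of the dressing operator
$W=1+\sum_{i\ge1}w_iD^{-i}$ are:
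\begin{equation}
\pa_sW=-(WD^sW^{-1})_-W\ ,\qquad L=WD^mW^{-1}\ ,\qquad B_s=(L^{s/m})_+ .
\label{sato}
\end{equation}
An \underline{eigenfunction} is a solution of $\pa_s\Phi=B_s\Phi$. The
Baker-Akhiezer function determines the \underline{$\tau$-function} up to a
constant factor:
\begin{equation}
\psi=We^\xi=\frac{\tau(T-[z^{-1}])}{\tau(T)}\,e^\xi\ ,\qquad
[z^{-1}]_s=z^{-s}/s .
\label{BA}
\end{equation}

Let $\Sigma\ni1$ be a finite set of indices, and let $\cU$ be a polydisc in the
subspace $\{T_s=0,\ s\notin\Sigma\}$. Since the flows commute, a holomorphic
solution on $\cU$ of the equations with $s\in\Sigma$ extends uniquely to a
solution of all the equations, as a formal power series in the remaining times.
The same is true of eigenfunctions. We call these extensions {\em solutions over}
$\cU$.

Write $\cH=\mathbb C((z^{-1}))=\cH_+\oplus\cH_-$ with $\cH_+=\mathbb C[z]$ and
$\cH_-=z^{-1}\mathbb C[[z^{-1}]]$. For $\si=\sum\si_sz^s\in\cH$ we denote by
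$\si_{>0}$ and $\si_{<0}$ its parts with positive and negative powers. An operator
has degree $\le k$ if it raises the degree of any series by at most $k$. A
{\em plane} is a subspace $\cW$ complementary to $\cH_-$, {\sl i.e.}, a point of
the big cell of the Sato Grassmannian. Let $P_\cW$ be the projector on $\cW$ along
$\cH_-$, and $P_+=P_{\cH_+}$. For an operator $X$ of bounded degree put:
\begin{equation}
\av{X}_\cW=\Tr\,(P_\cW-P_+)X .
\end{equation}
The trace is taken in the basis $z^n$. As $P_\cW-P_+$ kills $\cH_-$ and has its
image in $\cH_-$, this trace is a finite sum, it is cyclic, and it vanishes when
$X$ has degree $\le0$. If $U$ is invertible and preserves degrees, then
$P_{U\cW}=UP_\cW U^{-1}$, whence:
\begin{equation}
\av{UXU^{-1}}_{U\cW}=\av{X}_\cW-\av{X}_{U^{-1}\cH_+} .
\label{cocycle}
\end{equation}

Fix a point $T$ with finitely many non-zero entries. By Sato's theorem, formal
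power series solutions of (\ref{sato}) centered at $T$ are in bijection with
planes, through the first of the formulas:
\begin{equation}
\cW(T)={\rm span}\,\{e^{-\xi}\pa_x^k\psi\}_{k\ge0}\ ,\qquad
\pa_s\ln\tau=-\av{z^s}_{\cW(T)} .
\label{dlogtau}
\end{equation}
The second one is the first-order term of the determinant formula for $\tau$.
Multiplying $\tau$ by $\exp(-\sum s\si_{-s}T_s)$ multiplies $\psi$ by
$e^{\si_{<0}}$, so that:
\begin{equation}
\av{z^s}_{\exp(\si_{<0})\cW}=\av{z^s}_\cW+s\,\si_{-s}\ ,\qquad s\ge1 .
\label{gauge}
\end{equation}

The Orlov-Schulman operator \cite{OS} will be normalized as:
\begin{equation}
M=W\Bigl(\sum_{s\ge1}\frac sm T_sD^{s-m}-\frac{m-1}{2m}D^{-m}\Bigr)W^{-1}\ ,\qquad
M\psi=\Bigl(\pa_\la-\frac{m-1}{2m\la}\Bigr)\psi .
\label{M}
\end{equation}
It satisfies $[L,M]=1$ and $\pa_sM=[B_s,M]$. By the \underline{string equation}
we mean:
\begin{equation}
L_-=0\ ,\qquad M_-=0 .
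\label{string}
\end{equation}
In words, $L$ is differential and $W$ is invariant under the lowest additional
symmetry. Since $\pa_sM_-=[B_s,M_-]_-$, and likewise for $L_-$, it suffices to
check (\ref{string}) on $\cU$.

For $a\ge1$ and $\si\in\cH$, let $\cM(a,\si)$ be the set of planes invariant under
$z^a$ and
\begin{equation}
\nabla^{(a)}_\si=\frac{1}{az^{a-1}}\Bigl(\frac{d}{dz}+\frac{d\si}{dz}\Bigr)
-\frac{a-1}{2a}\,z^{-a} .
\end{equation}
Then (\ref{string}) is equivalent to $\cW(T)\in\cM(m,\xi)$ \cite{KS}. The set
$\cM(a,\si)$ does not change when a polynomial in $z^a$ is added to $\si$.
Multiplication by $e^{\si_{<0}}$ maps it bijectively onto $\cM(a,\si_{>0})$.

To pass to $\tau$-functions, introduce:
\begin{equation}
E=\sum_{s>m}\frac sm T_s\pa_{s-m}\ ,\qquad
\cL_{-1}=E+\frac1{2m}\sum_{s=1}^{m-1}s(m-s)T_sT_{m-s}\ ,\qquad
\Theta=\frac{\cL_{-1}\tau}{\tau} .
\end{equation}
On eigenfunctions $M_+$ acts as $E+T_m$. Substituting (\ref{BA}) in (\ref{M}) one
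finds $\Theta(T-[z^{-1}])-\Theta(T)=-\psi^{-1}M_-\psi$. Thus $M_-=0$ makes $\Theta$
constant, while $L_-=0$ makes every $\pa_{km}\ln\tau$ constant. The commutator
$[\pa_{(k+1)m},\cL_{-1}]=(k+1)\pa_{km}$ then forces $\pa_{km}\tau=0$. Applying this
with $a$ in place of $m$, and using (\ref{dlogtau}) and (\ref{gauge}), we get:
\begin{equation}
\av{z^{ka}}_\cW=-ka\,\si_{-ka}\qquad{\rm for}\quad
\cW\in\cM(a,\si),\quad a\ge2,\quad k\ge1 .
\label{inert}
\end{equation}

Next we recall the DB orbits \cite{DB,ANP2}. Let $L$ be differential, with
$\tau$-function $\tau_0$ and eigenfunctions $\Phi_1,\ldots,\Phi_K$, and let
$N=N_1+\cdots+N_K$. The functions $L^j\Phi_k$ are again eigenfunctions. If their
Wronskian in $x$ is not identically zero, then
\begin{equation}
\tau_N=\tau_0\,{\rm Wr}\,[\,L^j\Phi_k\ ;\ 0\le j<N_k,\ 1\le k\le K\,]
\label{wr}
\end{equation}
is a $\tau$-function of $\cKP_{m,K}$. This means that it is a KP $\tau$-function
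whose Lax operator has negative part $\sum_{k=1}^K\tilde\Phi_kD^{-1}\tilde\Psi_k$.

We say that the orbit obeys the string equation if (\ref{string}) holds and
\begin{equation}
M\Phi_k=A_k\Phi_k
\label{MPhi}
\end{equation}
with distinct constants $A_k$. In this case
$(M-A_k)L^j\Phi_k=-jL^{j-1}\Phi_k$. Hence the $L^j\Phi_k$ form Jordan chains of $M$,
and are linearly independent functions of $x$ when all $\Phi_k\ne0$. Since $E$ is
a derivation commuting with $D$, it acts on the Wronskian by the trace of $M-T_m$.
Therefore (cf.\ ref.\cite{ANP1} for $A_k=0$):
\begin{equation}
(\cL_{-1}+NT_m)\,\tau_N=\Bigl(\Theta+\sum_kN_kA_k\Bigr)\tau_N ,
\label{stringN}
\end{equation}
where $\Theta$ is the constant belonging to $\tau_0$.

\head{3. Matrix Chains. Coupling Constants as KP Times}
Let $q\ge2$ and $V_\al(\la)=\sum_{r=1}^{p_\al}t^{(\al)}_r\la^r$ with
$t^{(\al)}_{p_\al}\ne0$. We assume that no potential is Gaussian, $p_\al\ge3$. The
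chain with an external source $A$ is the integral over Hermitian $N\times N$
matrices:
\begin{equation}
\int dH_1\cdots dH_q\,\exp\Tr\Bigl(\sum_{\al=1}^qV_\al(H_\al)
-\sum_{\al=1}^{q-1}H_\al H_{\al+1}-AH_1\Bigr) .
\label{chain}
\end{equation}
The bilinear couplings have been absorbed by rescaling $H_2,\ldots,H_q$. Shifting
the same matrices by multiples of the identity, which produces only the
exponential of a constant term, we also arrange:
\begin{equation}
t^{(\al)}_{p_\al-1}=0\ ,\qquad\al=2,\ldots,q .
\label{slice}
\end{equation}
The following notations will be used:
\begin{equation}
d_\al=p_\al-1,\quad m_\al=d_{\al+1}\cdots d_q,\quad m_q=1,\quad m=m_1,\quad
c_\al=p_\al m_\al=m_{\al-1}+m_\al,\quad y=t^{(q)}_1 .
\end{equation}
Note that $m_{\al-1}<c_\al<2m_{\al-1}$.

Let $A$ have distinct eigenvalues $A_1,\ldots,A_K$ with multiplicities $N_k$. Up to
a factor independent of the potentials, angular integration \cite{IZ} reduces
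(\ref{chain}) to:
\begin{equation}
Z_N=\det\Bigl\Vert\,\pa_y^{\,i}\,\bigl(\pa/\pa t^{(1)}_1\bigr)^jh_k\Bigr\Vert\ ,\quad
h_k=\int_{\Gamma_k}e^{S-A_k\la_1}d^q\la\ ,\quad
S=\sum_\al V_\al(\la_\al)-\sum_{\al<q}\la_\al\la_{\al+1} .
\label{ZN}
\end{equation}
The rows are labelled by $0\le i<N$, the columns by $(k,j)$ with $0\le j<N_k$, and
$\Gamma_k=\mathbb R^q$. We take (\ref{ZN}) as the definition of $Z_N$ for complex
couplings and arbitrary non-zero
$\Gamma_k\in{\cal C}={\cal C}_1\otimes\cdots\otimes{\cal C}_q$. Here ${\cal C}_\al$ is
the $d_\al$-dimensional space of homology classes of contours joining the $p_\al$
sectors in which ${\rm Re}\,V_\al\to-\infty$. The integrals converge because
$p_\al\ge3$.

The times will be obtained by iterated Legendre transformations. Let $a,b\ge1$ and
$c=a+b$. Let $\si(u)=\theta u^c+\cdots$ be a Laurent series with $\theta\ne0$, and
choose $\ga$ with $\ga^a=c\theta/b$. Define $z=\ga u+O(1)$ and $\hat\si$ by:
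\begin{equation}
\mu=u^b\ ,\qquad\la=z^a=\frac{d\si}{d\mu}\ ,\qquad
\hat\si(z)=\si-\la\mu=-\frac ac\,\ga^{-b}z^c+\cdots .
\label{leg}
\end{equation}
Then, for any variation $\delta$ of the coefficients of $\si$:
\begin{equation}
d\hat\si/d\la=-\mu\ ,\qquad\delta\hat\si\,\big|_z=\delta\si\,\big|_u .
\label{legvar}
\end{equation}
Three properties follow.

(a) Every series of degree $c$ is of the form $\hat\si$. Indeed, the first
eq.(\ref{legvar}) inverts the construction.

(b) Adding $\epsilon u^k+\cdots$ with $k<c$ to $\si$ adds $\epsilon(z/\ga)^k+\cdots$
to $\hat\si$. To see this, integrate the second eq.(\ref{legvar}) along a segment.

(c) If $j$ divides $a$ and $b$, and $\si$ is a series in $u^j$, then $\hat\si$ is a
series in $z^j$. Indeed, $z(u)$ then commutes with multiplication by $j$-th roots
of unity.

Now put $\la_\al=z_\al^{m_\al}$ and define recursively:
\begin{equation}
S_q=V_q(z_q)\ ,\qquad
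S_{\al-1}=V_{\al-1}(\la_{\al-1})+\hat S_\al(z_{\al-1})\ ,\qquad
\ga_\al^{\,m_{\al-1}}=p_\al t^{(\al)}_{p_\al} ,
\label{rec}
\end{equation}
where the $\al$-th step has $(a,b,\ga)=(m_{\al-1},m_\al,\ga_\al)$. This is consistent,
since $\deg\hat S_\al=c_\al<c_{\al-1}$. With $z\equiv z_1$ we set:
\begin{equation}
S_1(z)=\sum_{s\in\mathbb Z}T_sz^s\ ,\qquad
\rho_\al=(\ga_2\cdots\ga_\al)^{-1}\ ,\qquad\rho_1=1\ ,\qquad\rho=\rho_q ,
\label{times}
\end{equation}
so that $z_\al=\rho_\al z+O(1)$. By (\ref{leg}) and (\ref{legvar}):
\begin{equation}
\la_{\al-1}=V'_\al(\la_\al)-\la_{\al+1}\ \ (2\le\al\le q,\ \la_{q+1}=0)\ ,\qquad
\pa S_1/\pa t^{(\al)}_r\,\big|_z=\la_\al^r .
\label{eom}
\end{equation}
Hence all $\la_\al$ and $S_\al$ are {\em polynomials} in $\la_q$, and $S_1$ is the
critical value of $S$ with respect to $\la_2,\ldots,\la_q$. Each $T_s$ is an explicit
residue, $T_s=\frac1m\Res S_1\la_1^{-1-s/m}d\la_1$, where $\Res$ picks the
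coefficient of $d\la_q/\la_q$ at infinity.

Let us find which $T_s$ with $s>0$ can be non-zero. Fix $\al\ge2$ and drop
$\hat S_\al$ from (\ref{rec}). By (c), $S_1$ becomes a series in $z^{m_{\al-1}}$. By
(b), restoring $\hat S_\al$ changes $S_1$ by a series of degree $c_\al$ with a known
leading term. As $m_{\al-1}$ does not divide $c_\al$, we get:
\begin{equation}
T_s=0\quad{\rm if}\ s>c_\al\ {\rm and}\ m_{\al-1}\nmid s\ ;\qquad
T_{c_\al}=-\frac{d_\al}{p_\al}\,\ga_\al^{-m_\al}\rho_{\al-1}^{\,c_\al} .
\label{support}
\end{equation}
Also, the leading term of $S_1$ is $t^{(1)}_{p_1}z^{c_1}$. Therefore $(T_s)_{s>0}$
lies in the {\em stratum}:
\begin{equation}
\cT=\{\,T_s=0\ {\rm for}\ s\notin\Sigma\,;\ T_{c_1}\cdots T_{c_q}\ne0\,\}\ ,\qquad
\Sigma=\{\,rm_\al:\ 1\le r\le p_\al,\ 1\le\al\le q\,\} .
\label{stratum}
\end{equation}
So far (\ref{slice}) has not been used.

Assign to $t^{(\al)}_r$ the label $rm_\al$. The only coincidences of labels are those
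of $t^{(\al)}_{p_\al-1}$ with $t^{(\al-1)}_1$. Under (\ref{slice}) the couplings are
thus labelled bijectively by $\Sigma$. By (\ref{eom}), $T_s$ depends only on the
couplings with labels $\ge s$. If $s=rm_\al$ is not one of $c_2,\ldots,c_q$, then $T_s$
is affine in the coupling with label $s$, with slope $\rho_\al^s\ne0$. If $s=c_\al$
with $\al\ge2$, then (\ref{support}) determines $\ga_\al$ up to an $m_\al$-th root of
unity. We can therefore solve for the couplings in decreasing order of labels.

Finally, by (\ref{slice}) and induction in (\ref{eom}), the polynomial
$\la_\al(\la_q)$ has no term of degree $m_\al-1$. For $\al=1$ this gives
$\pa_yS_1=\la_q=\rho z+O(z^{-1})$. We have proved:

\begin{proposition}
Eq.(\ref{times}) maps the space of couplings subject to (\ref{slice}), with chosen
roots $\ga_\al$, onto $\cT$ as an unramified covering of degree $m_2\cdots m_q$. In
the coordinates $T_s$, $s\in\Sigma$, one has $\pa_y=\rho D$, and $\rho$, $T_0$ do not
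depend on $x$.
\end{proposition}

For instance, three quartic matrices give $m=9$ and
$\Sigma=\{1,2,3,4,6,9,12,18,27,36\}$. The labels $6$ and $12$ are those of the mass
and of the quartic coupling of the middle matrix.

\head{4. Fourier Transformations and $\tau$-Functions}
We return to the general setting of eq.(\ref{leg}) and lift the Legendre
transformation to planes. Consider expressions $\chi=e^\si f$ with
$f=\phi(u)(du/d\mu)^{1/2}$ and $\phi\in\mathbb C((u^{-1}))$. Let ${\cal F}\chi$ be the
saddle-point expansion of $\int e^{-\la\mu}\chi\,d\mu$, without its numerical
prefactor. With all derivatives of $\si$ and $f$ taken in $\mu$:
\begin{equation}
{\cal F}\chi=\frac{e^{\hat\si}}{\sqrt{\si''}}\,
e^{-\pa_\epsilon^2/2\si''}\Bigl[f(\mu+\epsilon)
\exp\sum_{k\ge3}\frac{\si^{(k)}\epsilon^k}{k!}\Bigr]_{\epsilon=0}
=\frac{e^{\hat\si}}{\sqrt{\si''}}\Bigl(f+\sum_{\ell\ge1}R_\ell f\Bigr) .
\label{F}
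\end{equation}
Here $R_\ell$ collects the finitely many terms in which the number of factors
$1/\si''$ exceeds the number of factors $\si^{(k)}$, $k\ge3$, by $\ell$. Each
derivative lowers the degree in $u$ by at least $b$, so $R_\ell$ has degree
$\le-\ell c$ and the sum is well defined. Its first term is:
\begin{equation}
R_1f=-\frac{f''}{2\si''}+\frac{\si'''f'}{2(\si'')^2}
+\Bigl(\frac{\si^{(4)}}{8(\si'')^2}-\frac{5(\si''')^2}{24(\si'')^3}\Bigr)f .
\label{R1}
\end{equation}

The usual rules hold:
\begin{equation}
{\cal F}\pa_\mu=\la{\cal F}\ ,\qquad{\cal F}\mu=-\pa_\la{\cal F}\ ,\qquad
{\cal F}\delta=\delta{\cal F} .
\label{rules}
\end{equation}
Indeed, divide the exponent $\si-\la\mu$ by $\hbar$. In each order in $\hbar$ these
rules are universal algebraic identities between finitely many derivatives of $\si$
and $f$. They are valid because they hold for the Laplace asymptotics of real
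integrals with a cut-off. The degree estimate then allows us to put $\hbar=1$.

Write ${\cal F}\chi=e^{\hat\si}\,(U\phi)(z)\,(dz/d\la)^{1/2}$. Since
$\si''=d\la/d\mu$, we have:
\begin{equation}
U=C(1+R)\ ,\qquad(C\phi)(z)=\phi(u(z))\,(du/dz)^{1/2} ,
\end{equation}
where $R$ is $\sum R_\ell$ expressed as an operator on $\phi$. Thus $U$ is invertible
and $Uu^n=\ga^{-n-1/2}z^n+\cdots$. Substituting $\si=\theta\mu^{c/b}$ and
$f=\mu^{(2n+1-b)/2b}$ in (\ref{R1}) gives the leading term of $R$:
\begin{equation}
Ru^n=\kappa_nu^{n-c}+\cdots\ ,\qquad
\kappa_n=\frac{a^2+ab+b^2-3(2n+1-c)^2}{24\,a\,c\,\theta}\ ,\qquad
\sum_{n=0}^{c-1}\kappa_n=\frac{1-ab}{24\,a\,\theta} .
\label{kappa}
\end{equation}
(For $\si=\mu^3/3$, $b=1$, these are the Airy coefficients $\kappa_0=-5/48$,
$\kappa_1=7/48$.)

In terms of $U$ the rules (\ref{rules}) read:
\begin{equation}
U\nabla^{(b)}_\si=z^aU\ ,\qquad Uu^b=-\nabla^{(a)}_{\hat\si}U\ ,\qquad
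\delta\hat\si=U\,\delta\si\,U^{-1}-(\delta U)U^{-1} .
\label{Urules}
\end{equation}
The first two show that $U$ maps $\cM(b,\si)$ bijectively onto $\cM(a,\hat\si)$. The
operator $(\delta U)U^{-1}$ has degree $\le0$. Hence the third one and
(\ref{cocycle}) give:
\begin{equation}
\av{\delta\hat\si}_{U\cW}=\av{\delta\si}_\cW-\Tr\,(U^{-1}P_+U-P_+)\,\delta\si .
\label{anom0}
\end{equation}
To compute the last trace, put $P'=C^{-1}P_+C$. As $R\cH_-\subset\cH_-=\ker P'$, we
have:
\begin{equation}
U^{-1}P_+U-P_+=(P'-P_+)-(1+R)^{-1}(1-P')RP' .
\label{split}
\end{equation}

The first term of (\ref{split}) does not contribute. Indeed, $C$ preserves the
symmetric form $\Res\phi_1\phi_2\,du$, so $\cH_+$, $C^{-1}\cH_+$ and $\cH_-$ are
isotropic. The transposes of $P_+$ and $P'$ are therefore $1-P_+$ and $1-P'$. Thus
$P'-P_+$ is antisymmetric, whereas multiplication by $\delta\si$ is symmetric, and
the trace of their product is zero.

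In the second term, $\delta\si$ has degree $\le c$, $R$ has degree $\le-c$, and the
other factors have degree $\le0$. So only leading coefficients enter the trace. The
diagonal entry of $(1+R)^{-1}(1-P')RP'\delta\si$ at $u^{n-c}$ is
$\kappa_n\delta\theta$ for $0\le n<c$, and zero otherwise. Using (\ref{kappa}) and
$\delta\ln\theta=a\,\delta\ln\ga$, we obtain:

\begin{proposition}
The operator $U$ defines a bijection $\cM(b,\si)\to\cM(a,\hat\si)$. For every plane
$\cW$ and every variation of the coefficients of $\si$:
\begin{equation}
\av{\delta\hat\si}_{U\cW}=\av{\delta\si}_\cW-\frac{ab-1}{24}\,\delta\ln\ga .
\label{anom}
\end{equation}
\end{proposition}

For coprime $a,b$ and fixed $\ga$ this is a form of $p$--$q$ duality \cite{pq}. For
chains we need the case in which $b$ divides $a$ and $\ga$ varies.

\head{5. Partition Functions of Matrix Chains as $\cKP_{m,K}$ $\tau$-Functions}
Fix a small polydisc $\cU\subset\cT$. By Proposition 1 we may regard the couplings
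and the roots $\ga_\al^{1/2}$ as holomorphic functions on $\cU$. Define differential
operators in $y$ by:
\begin{equation}
Q_{q+1}=0\ ,\qquad Q_q=\pa_y=\rho D\ ,\qquad
Q_{\al-1}=V'_\al(Q_\al)-Q_{\al+1}\quad(\al=q,\ldots,1) .
\label{Q}
\end{equation}
Recall that $y$ is the constant term of $V'_q$. The operator $Q_\al$ has order
$m_\al$, and its leading coefficient is non-zero and independent of $y$. We shall
show that the convergent integrals and their saddle-point counterparts satisfy the
same equations built from the $Q_\al$.

Take a number $\la_0$ and $\Gamma\in{\cal C}$. Put
$I[f]=\int_\Gamma f\,e^{S-\la_0\la_1}d^q\la$ and $h=I[1]$. We claim that:
\begin{equation}
Q_\al I[f]=I[\la_\al f]\qquad{\rm for\ every\ monomial}\ f\ {\rm in}\
\la_1,\ldots,\la_\al .
\label{QI}
\end{equation}
This is clear for $\al=q$. If $f$ does not contain $\la_\al,\ldots,\la_q$,
integration by parts in $\la_\al$ gives
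$I[\la_{\al-1}f]=I[(V'_\al(\la_\al)-\la_{\al+1})f]$. This is the step of a downward
induction. In particular:
\begin{equation}
\pa h/\pa t^{(\al)}_r=Q_\al^rh\ ,\qquad Q_0h=\la_0h .
\label{heq}
\end{equation}

Moreover, {\em $h$ vanishes identically in $y$ only if $\Gamma=0$.} Indeed, in that
case (\ref{QI}) gives $I[f]=0$ for all polynomials $f$. Insert the Taylor series of
$\exp\sum_{\al=0}^{q-1}\la_\al\la_{\al+1}$, which may be integrated term by term since
$p_\al\ge3$. It follows that all moments of $\prod_\al e^{V_\al(\la_\al)}$ on $\Gamma$
vanish. In one variable, the moment functionals of a basis of ${\cal C}_\al$ are
linearly independent \cite{Laplace}. So are their tensor products, whence $\Gamma=0$.

On the formal side, put $\chi_q=e^{V_q(\la_q)}$ and
$\chi_{\al-1}=e^{V_{\al-1}(\la_{\al-1})}{\cal F}\chi_\al$. By (\ref{rules}), the step
$\chi_\al\mapsto\chi_{\al-1}$ commutes with all $Q_\beta$ and with the derivatives in
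the couplings of $V_\al,\ldots,V_q$. The first two rules (\ref{rules}) then give, by
downward induction:
\begin{equation}
Q_\al\chi_\al=\la_\al\chi_\al\ ,\qquad Q_{\al-1}\chi_\al=\pa\chi_\al/\pa\la_\al .
\label{chieq}
\end{equation}
The first of these implies $\pa\chi_\al/\pa t^{(\al)}_r=Q_\al^r\chi_\al$, and hence
$\pa\chi_1/\pa t^{(\al)}_r=Q_\al^r\chi_1$.

Let $U_\al$ be the operator $U$ of the $\al$-th step. We have
$\chi_1=e^{S_1}(dz/d\la)^{1/2}\,U_2\cdots U_q1$ and
$U_2\cdots U_q1=\rho^{1/2}(1+O(z^{-1}))$. Define:
\begin{equation}
\psi=\rho^{-1/2}e^{-T_0}(d\la/dz)^{1/2}\chi_1=\bigl(1+O(z^{-1})\bigr)e^\xi
\equiv We^\xi\ ,\qquad\Phi=\rho^{-1/2}e^{-T_0}h .
\label{psiPhi}
\end{equation}
By Proposition 1, each $\pa_s$ with $s\in\Sigma$ is a linear combination of
derivatives in the couplings. Hence $\pa_s\psi=\tilde B_s\psi$ and
$\pa_s\Phi=\tilde B_s\Phi$ with one and the same {\em differential} operator
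$\tilde B_s$. The first equation says that
$\tilde B_s=(\pa_sW)W^{-1}+WD^sW^{-1}$. Its positive part gives $\tilde B_s=B_s$, and
its negative part is (\ref{sato}).

Thus $W$ defines a KP solution over $\cU$, and $\Phi$ an eigenfunction. Comparing
(\ref{chieq}) for $\al=1$ with (\ref{M}), we find on $\cU$:
\begin{equation}
L=Q_1\ ,\qquad M=Q_0\ ,\qquad M\Phi=\la_0\Phi .
\label{LM}
\end{equation}
So the string equation (\ref{string}) holds. The last relation persists in the formal
times, because $(M-\la_0)\Phi$ is an eigenfunction vanishing on $\cU$.

It remains to compute the $\tau$-function $\tau_0$ of this solution. Put
$\cW_q=\cH_+$ and $\cW_{\al-1}=U_\al\cW_\al$. By Proposition 2,
$\cW_\al\in\cM(m_\al,S_\al)$. Since $\pa_y^k\chi_q=z_q^k\chi_q$, the plane
(\ref{dlogtau}) is $\cW(T)=\exp((S_1)_{<0})\,\cW_1$. For variations along $\cU$,
eqs.(\ref{dlogtau}) and (\ref{gauge}) give:
\begin{equation}
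\delta\ln\tau_0=-\sum_{s\in\Sigma}sT_{-s}\,\delta T_s-\av{\delta S_1}_{\cW_1} .
\end{equation}
The coefficient of $z_\al^{-km_\al}$ in $S_\al$ is proportional to
$\Res S_\al\,d(\la_\al^k)$. It vanishes, since $S_\al$ and $\la_\al$ are polynomials
in $\la_q$. By (\ref{inert}), therefore, $\av{\delta V_\al}_{\cW_\al}=0$ for $\al<q$.
Now apply (\ref{anom}) at each step of (\ref{rec}), starting from
$\av{\delta S_q}_{\cH_+}=0$:
\begin{equation}
\delta\ln\tau_0=-\sum_{s\in\Sigma}sT_{-s}\,\delta T_s
+\sum_{\al=2}^q\frac{m_{\al-1}m_\al-1}{24}\,\delta\ln\ga_\al .
\label{dtau0}
\end{equation}
In particular, the first sum is a closed one-form.

To integrate it, replace $V_\al(\la)$ by $\epsilon V_\al(\la)$ for odd $\al$ and by
$\epsilon V_\al(\la/\epsilon)$ for even $\al$, with $\epsilon$ near $1$. This preserves
(\ref{slice}) and multiplies $S_1(z)$ by $\epsilon$. Hence the $T_{-s}$ are homogeneous
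functions of degree one on $\cU$. By Euler's theorem the one-form equals $\delta F$,
where
\begin{equation}
F=-\frac12\sum_{s\in\Sigma}s\,T_sT_{-s}
\label{Fdef}
\end{equation}
is homogeneous of degree two. Consequently:
\begin{equation}
\tau_0\big|_{\cU}=e^F\prod_{\al=2}^q\ga_\al^{(m_{\al-1}m_\al-1)/24}
={\rm const}\cdot e^F\prod_{\al=2}^qT_{c_\al}^{-(m_{\al-1}-m_\al)/24} .
\label{tau0}
\end{equation}
The second form follows from (\ref{support}) and
$\sum_{\beta>\al}c_\beta(m_{\beta-1}-m_\beta)=m_\al^2-1$.

We can also evaluate the constant $\Theta$ in (\ref{stringN}). The elements of
$\Sigma$ above $m$ are $c_2=m+m_2$ and multiples of $m$. We know that
$\pa_{km}\tau_0=0$, and $m_2$ is none of the $c_\al$. Hence on $\cU$ the constant
$\Theta$ equals $\frac{c_2}{m}T_{c_2}\pa_{m_2}F$ plus the quadratic term of
$\cL_{-1}$. This expression is homogeneous of degree two, so $\Theta=0$.

Finally, let $\Phi_k$ be given by (\ref{psiPhi}) with $h=h_k$. These functions are
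non-zero and satisfy (\ref{MPhi}). By (\ref{heq}), (\ref{LM}) and
$D=\rho^{-1}\pa_y$, the Wronskian in (\ref{wr}) equals $\rho^{-N^2/2}e^{-NT_0}Z_N$.
This completes the proof of our main result:

\begin{proposition}
Let $q\ge2$, $p_\al\ge3$, and let the source and the contours $\Gamma_k\ne0$ be
arbitrary. The DB orbit with initial Lax operator $Q_1$ and eigenfunctions
$\Phi_k=\rho^{-1/2}e^{-T_0}h_k$ consists of non-zero $\cKP_{m,K}$ $\tau$-functions
over $\cU$. As functions of all the couplings they satisfy:
\begin{equation}
\tau_N\big|_{\cU}=e^{F-NT_0}\,
\prod_{\al=2}^q\Bigl(p_\al t^{(\al)}_{p_\al}\Bigr)^{\nu_\al}\;Z_N\ ,\qquad
\nu_\al=\frac{12N^2+m_{\al-1}m_\al-1}{24\,m_{\al-1}} ,
\label{main}
\end{equation}
with $T_s$ and $F$ given by (\ref{times}) and (\ref{Fdef}). The orbit obeys the string
equation, and
\begin{equation}
(\cL_{-1}+NT_m-\Tr A)\,\tau_N=0 .
\end{equation}
\end{proposition}

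Thus every Hirota equation of KP which involves only times from $\Sigma$ is a closed
differential equation for $Z_N$. Since $1,2,3\in\Sigma$, this always includes the KP
equation itself.

\medskip
\underline{Example:} Take three cubic potentials. Then $m=4$ and
$\Sigma=\{1,2,3,4,6,8,12\}$. For $V_2=\la^3/3+v\la$ and $V_3=\la^3/3+y\la$ one finds
$T_1=y$, $T_2=v$, $T_3=T_6=-2/3$ and
\begin{equation}
L=(D^2+x)^2-D+T_2=D^4+2xD^2+D+x^2+T_2 .
\label{exL}
\end{equation}
For general leading couplings the residues give $T_0=3T_3^2/8T_6$ and, up to a
constant:
\begin{equation}
\ln\tau_0=-\frac{T_1^3}{18T_3}-\frac{T_2^3}{9T_6}-\frac{T_1T_2T_3}{2T_6}
-\frac{3T_3^4}{128T_6^2}-\frac{\ln T_3}{24}-\frac{\ln T_6}{12} .
\end{equation}
As a check, direct differentiation shows that $\tau_0\cdot\tau_0$ is annihilated by
the Hirota operators $D_1^4+3D_2^2-4D_1D_3$ and
$D_1^6+4D_1^3D_3-32D_3^2-9D_1^2D_2^2+36D_2D_4$. The second one tests the coefficient
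of $\ln T_3$.

The coefficient of $D^2$ in (\ref{exL}) depends on $x$. In the initial operator of
ref.\cite{ANP1} the coefficients of all positive powers of $D$ are independent of
$x$. That form is correct for $q=2$, but for longer chains it has to be replaced by
$Q_1$. Indeed, only one differential operator independent of $t^{(1)}_1$ can send $h$
to $\pa h/\pa t^{(1)}_1$, because the functions $L^jh$ are linearly independent. The
determinant formula for $Z_N$ in ref.\cite{ANP1} is not affected.

\head{6. String Equation: Characterization of Matrix Chains}
We first show that over $\cT$ the string equation has no other solutions. The set
$\cM(1,V_q)=\cM(1,0)$ consists of $\cH_+$ alone. Indeed, a plane in it contains a
vector $w=1+O(z^{-1})$, and $dw/dz$ lies both in the plane and in $\cH_-$. So $w=1$,
and the plane contains all polynomials. By Proposition 2 and (\ref{rec}), each
$\cM(m_\al,S_\al)$ is then a single point. Hence so is $\cM(m,\xi)$ for $T\in\cT$.

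Next, an eigenfunction over $\cU$ is determined by its restriction to one $x$-line,
since the flows express all its other derivatives. If $M\Phi=\la_0\Phi$, this
restriction solves a linear differential equation of order
$m_0=d_1\cdots d_q=\dim{\cal C}$. We saw in Section 5 that $\Gamma\mapsto\Phi$ is an
injective linear map into the space of such eigenfunctions. It is therefore
bijective. (For related statements on moment functionals and loop equations, see
refs.\cite{loop}.) This gives:

\begin{proposition}
Over $\cU\subset\cT$ the string equation (\ref{string}) has exactly one solution.
Every DB orbit over $\cU$ which obeys the string equation is the orbit of
Proposition 3, with uniquely determined contours $\Gamma_k\in{\cal C}$.
\end{proposition}

Now let $T$ be any point with finitely many non-zero entries. We shall show that
uniqueness holds only on the strata of chains. The reduction by Fourier
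transformations and the dimension count follow the pattern of the theory of rigid
irregular connections \cite{rigid}, but we give a direct argument for planes.

Subtracting a polynomial in $z^m$, we may assume that $\xi=0$ or that $m$ does not
divide $\deg\xi$. Write $\nabla=\nabla^{(m)}_\xi$. If $\xi=0$ or $\deg\xi<m$, then
$\nabla$ sends any $w=1+O(z^{-1})$ to a non-zero element of $\cH_-$, so $\cM(m,\xi)$ is
empty. Let therefore $\deg\xi=m+b$ with $b>0$ and $m\nmid b$. We claim that
{\em if $b$ does not divide $m$, then $\cM(m,\xi)$ is empty or infinite.}

Let $\zeta=e^{2\pi i/m}$ and $(\Omega\phi)(z)=\phi(\zeta z)$. Every
$\mathbb C((\la^{-1}))$-linear operator on $\cH$ is uniquely of the form
$\sum_{j=0}^{m-1}f_j(z)\Omega^j$. Denote by $\fg_k$ the space of those of degree
$\le k$; equivalently, all $\deg f_j\le k$. The group $G=1+\fg_{-1}$ acts by
conjugation on the affine space ${\cal A}=\nabla+\fg_{b-1}$.

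Every $z^m$-invariant plane $\cW$ equals $g\cH_+$ for some $g\in G$: put
$gz^i=P_\cW z^i$ for $0\le i<m$. The stabilizer $G_0$ of $\cH_+$ has dimension
$m(m-1)/2$. The plane $g\cH_+$ lies in $\cM(m,\xi)$ if and only if $g^{-1}\nabla g$
belongs to the affine subspace ${\cal P}\subset{\cal A}$ of operators preserving
$\cH_+$. An element of ${\cal P}$ is specified by the images of $z^i$, $0\le i<m$. These
are arbitrary polynomials of degree $b+i$ with a prescribed leading coefficient. Thus:
\begin{equation}
\dim{\cal P}=mb+\dim G_0 .
\label{dimP}
\end{equation}

To estimate the orbit of $\nabla$, put $\eta=d\xi/d\la$ and note that:
\begin{equation}
[\nabla,z^k\Omega^j]=\Bigl(\eta(z)-\eta(\zeta^jz)+\frac km z^{-m}\Bigr)z^k\Omega^j .
\end{equation}
The series $\eta$ contains only powers above $z^{-m}$. So for $k<0$ the factor in
parentheses is non-zero, and its degree $b_j$ is independent of $k$, with
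$-m\le b_j\le b$. Moreover, $b_j=b$ unless $\zeta^{jb}=1$, which happens for
$n=\gcd(m,b)$ values of $j$. Hence $[\nabla,\fg_{-1}]=\{\deg f_j<b_j\}$ has codimension
at most $n(m+b)$ in $\fg_{b-1}$.

The same formula shows that any $X\in\fg_{-k}$ with $k>m$ equals $[\nabla,Y]$ for some
$Y\in\fg_{m-k}$. Then:
\begin{equation}
(1-Y)^{-1}(\nabla+X)(1-Y)=\nabla-(1-Y)^{-1}XY\ \in\ \nabla+\fg_{-k-1} .
\end{equation}
By iteration, the orbit of $\nabla$ contains $\nabla+\fg_{-m-1}$. It is therefore
invariant under translations by $\fg_{-m-1}$.

We may now pass to the finite-dimensional affine space ${\cal A}/\fg_{-m-1}$, on which
$G$ acts through a finite-dimensional unipotent group. There the orbit is a smooth
variety of codimension at most $n(m+b)$. The space ${\cal P}$ embeds in this quotient,
since no non-zero element of $\fg_{-m-1}$ preserves $\cH_+$. If the two meet, then by
(\ref{dimP}) their intersection has dimension at least
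\begin{equation}
\dim G_0+n^2(m'b'-m'-b')\ >\ \dim G_0\ ,\qquad m'=m/n,\quad b'=b/n .
\end{equation}
The inequality holds because $m'$ and $b'$ are coprime and both exceed $1$. Each plane
of $\cM(m,\xi)$ accounts for a single $G_0$-orbit in the intersection. So there are
infinitely many planes, and the claim is proved.

Suppose now that $\cM(m,\xi)$ is finite and non-empty. We show by induction on $m$ that
$\xi=(S_1)_{>0}$ for some chain with $d_2\cdots d_q=m$. In this induction $V_1$ may be
any polynomial, (\ref{slice}) is not imposed, and $m=1$ corresponds to $q=1$,
$S_1=V_1$.

For $m\ge2$, subtract a polynomial $V_1(z^m)$ as above. By what has been shown, the
remainder has degree $m+b$, where $d_2=m/b\ge2$ is an integer. By (a) it equals
$\hat\si$ for some $\si$, and by Proposition 2 the set $\cM(b,\si)$ is finite and
non-empty. The induction hypothesis gives $\si_{>0}=(S_2)_{>0}$ for a chain
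$V_2,\ldots,V_q$ with $m_2=b$. Since $\deg\si=(d_2+1)b$ and $\deg(S_2-V_2)<2b$, the
potential $V_2$ has degree $d_2+1$. By (b), the remainder equals $(\hat S_2)_{>0}$.
This completes the induction. Together with (\ref{support}) and the uniqueness on
$\cT$, it yields:

\begin{proposition}
Let $m\ge2$ and let $T$ have finitely many non-zero entries. The string equation
(\ref{string}) has exactly one formal power series solution centered at $T$ if and only
if, after a change of the times $T_m,T_{2m},\ldots$, the point $T$ lies on the stratum
(\ref{stratum}) of a matrix chain with $(p_2-1)\cdots(p_q-1)=m$. At any other point it
has either no solution or infinitely many.
\end{proposition}

The families of uniquely determined solutions are thus labelled by the ordered
factorizations of $m$. The factorization with one factor gives the two-matrix model,
whose initial solution is the generalized Kontsevich one \cite{KS,LG}. All the others
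are supplied by longer chains.

\small
\begin{thebibliography}{99}
\bibitem{reviews}
A. Morozov, {\sl Physics Uspekhi} {\bf 37} (1994) 1;\\
B. Eynard, T. Kimura and S. Ribault, {\sl arXiv:1510.04430}
\bibitem{Sato}
M. Sato, {\sl RIMS Kokyuroku} {\bf 439} (1981) 30;\\
M. Jimbo and T. Miwa, {\sl Publ. RIMS} {\bf 19} (1983) 943;\\
G. Segal and G. Wilson, {\sl Publ. Math. IHES} {\bf 61} (1985) 5;\\
L.A. Dickey, {\em ``Soliton Equations and Hamiltonian Systems''}, World Scientific
(1991);\\
J. Harnad and F. Balogh, {\em ``Tau Functions and Their Applications''}, Cambridge
Univ. Press (2021)
\bibitem{AvM}
M. Adler and P. van Moerbeke, {\sl Ann. of Math.} {\bf 149} (1999) 921
\bibitem{BX}
L. Bonora and C.S. Xiong, {\sl Nucl. Phys.} {\bf B405} (1993) 191 (also in
{\sl hep-th/9212070});\\
M. Bertola, B. Eynard and J. Harnad, {\sl Commun. Math. Phys.} {\bf 229} (2002) 73
\bibitem{BM}
M. Bertola and O. Marchal, {\sl arXiv:0809.1598}
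\bibitem{EPF}
B. Eynard and A. Prats Ferrer, {\sl arXiv:0805.1368}
\bibitem{ANP1}
H. Aratyn, E. Nissimov and S. Pacheva, {\em ``Constrained KP Hierarchies:
Darboux-B\"acklund Solutions and Additional Symmetries''}, {\sl solv-int/9512008}
\bibitem{ANP2}
H. Aratyn, E. Nissimov and S. Pacheva, {\sl Int. J. Mod. Phys.} {\bf A12} (1997) 1265
(also in {\sl hep-th/9607234})
\bibitem{pq}
M. Fukuma, H. Kawai and R. Nakayama, {\sl Commun. Math. Phys.} {\bf 148} (1992) 101;\\
S. Kharchev and A. Marshakov, {\sl Int. J. Mod. Phys.} {\bf A10} (1995) 1219;\\
M. Luu, {\sl arXiv:1405.5579}; M. Luu and A. Schwarz, {\sl arXiv:1504.01582}
\bibitem{xy}
A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin,
{\sl arXiv:2309.12176};\\
N.K. Chidambaram and A. Hock, {\sl arXiv:2612.39573}
\bibitem{LG}
I. Krichever, {\sl Commun. Math. Phys.} {\bf 143} (1992) 415;\\
S. Kharchev, A. Marshakov, A. Mironov and A. Morozov, {\sl Mod. Phys. Lett.} {\bf A8}
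(1993) 1047
\bibitem{OS}
A. Orlov and E. Schulman, {\sl Letters in Math. Phys.} {\bf 12} (1986) 171;\\
M. Adler, T. Shiota and P. van Moerbeke, {\sl Phys. Lett.} {\bf 194A} (1994) 33
\bibitem{KS}
V. Kac and A. Schwarz, {\sl Phys. Lett.} {\bf 257B} (1991) 329;\\
A. Schwarz, {\sl hep-th/9109015}
\bibitem{DB}
L.-L. Chau, J.C. Shaw and H.C. Yen, {\sl Commun. Math. Phys.} {\bf 149} (1992) 263;\\
W. Oevel, {\sl Physica} {\bf A195} (1993) 533
\bibitem{IZ}
C. Itzykson and J.-B. Zuber, {\sl J. Math. Phys.} {\bf 21} (1980) 411;\\
S. Chadha, G. Mahoux and M. Mehta, {\sl J. Physics} {\bf A14} (1981) 579;\\
P. Zinn-Justin, {\sl Commun. Math. Phys.} {\bf 194} (1998) 631
\bibitem{Laplace}
K.S. Miller and H.S. Shapiro, {\sl Comm. Pure Appl. Math.} {\bf 14} (1961) 125
\bibitem{loop}
M. Bertola, {\sl J. Approx. Theory} {\bf 121} (2003) 71;\\
B. Eynard, {\sl arXiv:1909.09372}
\bibitem{rigid}
S. Bloch and H. Esnault, {\sl Asian J. Math.} {\bf 8} (2004) 587;\\
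D. Arinkin, {\sl arXiv:0808.0742};\\
J. Dou\c{c}ot, {\sl arXiv:2503.16102}
\end{thebibliography}
\end{document}
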